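\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\Carn}{\operatorname{Carn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}

\begin{document}

\begin{abstract}
A nonabelian Carnot group has no bi-Lipschitz embedding in a Banach
space with the Radon--Nikodym property, and none in $L^1$, while every
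Carnot group embeds in $c_0$. We determine what can happen between these
extremes. A nonempty class of Carnot groups is the class of those which
embed in some Banach space $V\cong V\oplus V$ if and only if it is closed
under finite products and Carnot subgroups. For example, there is a
separable Banach space which contains a nonabelian Carnot group but no
Heisenberg group. The proof is a differentiation theorem for Lipschitz
maps into a space of James type attached to a Carnot group $M$. The
singular part of the derivative gives rise to a linear equation for
families of measures on $M$, and we show that its concentrated solutions
come from homomorphisms into $M$.
\end{abstract}

\title[Differentiating maps into spaces of James type]
{Differentiating maps into spaces of James type, and the
embeddability of Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

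{\small\tableofcontents}

\section{Introduction}

\subsection{Overview.}

Given a Banach space $V$, let $\Carn(V)$ denote the class of Carnot groups
which, with their Carnot--Carath\'eodory metrics, admit a bi-Lipschitz
embedding in $V$. Membership in $\Carn(V)$ is usually ruled out by a
differentiation theorem for Lipschitz maps into $V$. So this class
records how much differentiation theory the target supports.

There are two formal constraints. The class $\Carn(V)$ is closed under
passing to Carnot subgroups, and if $V$ is isomorphic to its square, it is
closed under finite products. We prove that there are no other
constraints. To each Carnot group $M$ we attach a Banach space containing
$M$, for which there is a differentiation theorem that collapses exactly
the directions killed by all morphisms into $M$.

\subsection{Pansu's theorem and Banach space targets.}

By Pansu's theorem \cite{pansu}, a Lipschitz map between Carnot groups is
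approximated near almost every point by a \emph{morphism}, that is, a Lie
group homomorphism which commutes with dilations. Hence one Carnot group
bi-Lipschitz embeds in another if and only if it does so by an injective
morphism. In particular, as Semmes noted \cite{semmes}, the Heisenberg
group does not embed in $\R^k$.

For infinite dimensional targets, the closest earlier results are these.

\noindent$\bullet$ If $V\ne0$ has the Radon--Nikodym property, then
$\Carn(V)$ consists of the abelian groups; see Cheeger--Kleiner
\cite{ckrnp} and Lee--Naor \cite{leenaor}.

\noindent$\bullet$ The space $L^1$ does not have this property.
Nevertheless, Cheeger and Kleiner \cite{ck} proved that Lipschitz maps
from the Heisenberg group to $L^1$ collapse the center almost everywhere.
Sharp quantitative forms were found by Naor and Young \cite{ny1,ny2}.
Eriksson-Bique, Gartland, Le Donne, Naples and Nicolussi Golo \cite{eglnn}
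showed that $\Carn(L^1)$ again consists of the abelian groups.

\noindent$\bullet$ Every separable metric space embeds in $c_0$
\cite{aharoni}.

In each case the answer is all or nothing, and it is already decided by
the Heisenberg group. We will see that neither feature persists for
general targets.

\subsection{The classification theorem.}

Carnot groups are assumed to be nontrivial. We call a class $\cC$ of Carnot
groups \emph{closed} if it contains every Carnot group which has an
injective morphism into a finite product of members of $\cC$.

\begin{theorem}
\label{main}
A nonempty class $\cC$ of Carnot groups is of the form $\Carn(V)$, for a
Banach space $V$ isomorphic to $V\oplus V$, if and only if $\cC$ is closed.
If $\cC$ is generated, as a closed class, by countably many groups, then $V$
can be taken to be separable.
\end{theorem}

Thus, the comparison of Carnot groups by way of Banach spaces is a purely
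algebraic matter.

\begin{corollary}
\label{corcompare}
For Carnot groups $G,M$, the following are equivalent.

\noindent{\rm 1)} Whenever $M$ bi-Lipschitz embeds in a Banach space $V$,
the group $G$ bi-Lipschitz embeds in a finite power of $V$.

\noindent{\rm 2)} There is an injective morphism from $G$ to a finite power
of $M$.
\end{corollary}

\begin{corollary}
\label{cordetermine}
Two Carnot groups with one dimensional center which bi-Lipschitz embed in
the same separable Banach spaces are isomorphic.
\end{corollary}

\begin{corollary}
\label{corsteps}
For every subset $\Sigma\subset\{2,3,4,\dots\}$, there is a separable
Banach space $V$ such that $\Sigma$ is the set of steps of the nonabelian
groups in $\Carn(V)$.
\end{corollary}

For $\Sigma=\{3\}$ we get a space which contains a nonabelian Carnot
group and no Heisenberg group. More generally, excluding any finite list
of nonabelian Carnot groups from a Banach space does not exclude them all.

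\subsection{The differentiation theorem.}

In Section \ref{secspace} we construct, for each Carnot group $M$, a
separable Banach space $V_M$ in which $M$ bi-Lipschitz embeds. Given a
nonempty set $\cM$ of Carnot groups, let $V_\cM$ be the $\ell^1$-sum of
the spaces $V_M$, $M\in\cM$, each repeated countably infinitely often. For a
Carnot group $G$, put
$$
N_\cM(G):=\bigcap\,\{\ker\rho\mid \rho:G\to M\text{ a morphism},\
M\in\cM\}.
$$

A map $f:G\to V$ induces the pseudometric $d_f(g,g')=\|f(g)-f(g')\|$.
Write $|z|$ for the distance from $z\in G$ to the identity $e$. We say that
a pseudometric $d$ \emph{collapses} a subgroup $N$ at the point $g$ if
$$
d(g,gz)=o(|z|)\qquad\text{as }z\to e,\ z\in N.
$$
A blow up of $d$ at a point is a limit of its rescalings about that point;
see \eqref{blowup}.

\begin{theorem}[Collapse]
\label{collapse}
Let $f:G\to V_\cM$ be Lipschitz. For almost every $g_0\in G$, every blow up
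of $d_f$ at $g_0$ collapses $N_\cM(G)$ at almost every point.
\end{theorem}

The subgroup cannot be enlarged, since $G/N_\cM(G)$ bi-Lipschitz embeds in
$V_\cM$.

\subsection{Indication of proof.}

Elements of $V_M$ are distributions on $M$, and the embedding of $M$ sends a
point to its Dirac mass. The norm interpolates between the dual of the
Lipschitz norm and a much weaker norm, in which one tests against a single
bump function of arbitrary location and scale. The construction is modeled
on James's tree space \cite{james} and on the interpolation spaces of
Davis--Figiel--Johnson--Pe\l czy\'nski \cite{dfjp} and Pisier--Xu \cite{px}.

It is enough to prove collapse for the weak norm. The remaining terms of the
norm force the derivative of $f$ at $g$ to be a limit, in the weak norm, of
matrix valued measures on $M$. Only the atoms of these measures
obstruct ordinary differentiability. Near a typical point, an atom has
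nearly constant weight $A$, where $A$ is a linear map between the
horizontal layers of $G$ and $M$. However, its position $u(g)\in M$ is merely
a measurable function of $g$, so Pansu's theorem cannot be applied to $u$.

We therefore blow up $u$ in both $G$ and $M$. This yields positive measures
$\nu_g$ on $M$ with the following property: for every test function $\psi$,
\begin{equation}
\label{kinetic}
g\longmapsto \int_M (D\psi)A\,d\nu_g
\quad\text{is a horizontal differential on }G.
\end{equation}
The central step is a rigidity theorem for \eqref{kinetic}. If $A$ has rank
at least two, then each concentrated part of $\nu_g$ moves by a morphism
$G\to M$ whose horizontal part is a multiple of $A$. The diffuse part is
differentiable in the usual sense. If $A$ has rank one, only functions of a
single horizontal coordinate occur; these correspond to the half-spaces in
\cite{ck}.

We borrow the word \emph{kinetic} for \eqref{kinetic} from \cite{jop}, where
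a similar family of one-directional invariances forces the rigidity of unit
vector fields. The scale in $M$ at which $u$ should be blown up is not known
in advance. We show that finitely many choices suffice by the orthogonality
argument used in profile decompositions; compare \cite{gerard}.

\subsection{Finite subsets.}

The results of \cite{ck} pass to Cayley graphs because an ultrapower of an
$L^1$ space is an $L^1$ space. Our proof does not apply to ultrapowers of
$V_M$. Accordingly, we do not prove the analog of Theorem \ref{main} for
uniform embeddings of finite subsets, or for finitely generated nilpotent
groups.

\subsection{Organization of the paper.}

Section \ref{secprelim} contains background material. Section \ref{secspace}
defines $V_M$. In Section \ref{secatoms} we describe the blow ups of a
Lipschitz map in terms of the atoms of its derivative. Section
\ref{seckinetic} proves the rigidity theorem for \eqref{kinetic}, and
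Section \ref{secframes} counts the relevant scales in $M$. The results
stated above are proved in Section \ref{secmain}.

\section{Preliminaries}
\label{secprelim}

\subsection{Carnot groups.}

A Carnot group is a connected, simply connected Lie group $G$ whose Lie
algebra has a grading $\g=\g_1\oplus\dots\oplus\g_s$ and is generated by
$\g_1$. We regard elements of $\g$ as left invariant vector fields. An inner
product on $\g_1$ determines the Carnot--Carath\'eodory metric $d^G$, which
is left invariant and is scaled by the dilations $\delta_r$. Haar measure is
bi-invariant and doubling. We write $g\mapsto\bar g\in\g_1$ for the
abelianization map.

By homogeneity and compactness, injective morphisms are bi-Lipschitz
embeddings. Every Carnot group contains $\R$, so
\begin{equation}
\label{Ncomm}
N_\cM(G)\subset[G,G].
\end{equation}

The \emph{horizontal differential} of a function $F$ is the
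$\g_1^*$-valued distribution $DF(X)=XF$. A continuous function $F$ is
$L$-Lipschitz if and only if $\|DF\|_\infty\le L$. We call a bounded
$\g_1^*$-valued function \emph{exact} if it equals $DF$ for a Lipschitz
function $F$. When normalized by $F(e)=0$, this $F$ is its \emph{potential}.
By the Arzel\`a--Ascoli theorem, a bounded weak$^*$ limit of exact functions
is exact, and the potentials converge locally uniformly. Constants are
exact. Their potentials are homomorphisms, and so are constant on cosets
of $[G,G]$.

\subsection{Exact functions with a fixed direction.}

The following is a form of the Mautner phenomenon. The adjoint
action is used in a similar way in \cite{akl}.

\begin{lemma}
\label{ridge}
Let $h\in L^\infty(G)$ and $0\ne\ell\in\g_1^*$. If $h\ell$ is exact, then
$h$ and the potential of $h\ell$ are functions of $\ell(\bar g)$. If this
holds for two linearly independent covectors $\ell$, then $h$ is constant.
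\end{lemma}

\begin{proof}
Let $F$ be the potential and put $\kk=\{W\in\g\mid WF=0\}$. If $W\in\kk$,
then $F$ is invariant under right translation by $\exp\tau W$. Hence for
$X\in\g_1$, the distribution $(e^{\tau\operatorname{ad}W}X)F$ is a right
translate of $XF$. It is bounded uniformly in $\tau$ and is a polynomial in
$\tau$, so $[W,X]F=0$. Thus $\kk$ is an ideal containing $\ker\ell$. The
quotient $\g/\kk$ is generated by one element, which gives
$\kk\supset\ker\ell\oplus[\g,\g]$. This proves the first assertion, and the
second follows by Fubini's theorem.
\end{proof}

\subsection{Blow ups of pseudometrics.}

A pseudometric $d$ on $G$ is \emph{Lipschitz} if $d\le L\,d^G$ for some $L$.
Given $g_0\in G$, a sequence $r_j\to0$ and a nonprincipal ultrafilter $\om$,
the corresponding \emph{blow up} of $d$ at $g_0$ is the Lipschitz
pseudometric
\begin{equation}
\label{blowup}
d^\om(g,g')=\lim_\om\, r_j^{-1}\,d(g_0\delta_{r_j}g,\,g_0\delta_{r_j}g').
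\end{equation}
The convergence is locally uniform. So if $N$ is a closed, dilation
invariant subgroup, then $d$ collapses $N$ at $g_0$ if and only if every
blow up at $g_0$ vanishes on $\{e\}\times N$.

\begin{lemma}
\label{sums}
Let $d=\sum_{k\ge1}d_k$ be a Lipschitz pseudometric, where each $d_k$ is a
pseudometric. For almost every $g_0$, all blow ups at $g_0$ satisfy
$d^\om=\sum_kd_k^\om$. In particular, if each $d_k$ collapses $N$ almost
everywhere, so does $d$.
\end{lemma}

\begin{proof}
Let $X$ belong to a fixed orthonormal basis of $\g_1$, and put
$$
w_k^X(g)=\limsup_{\tau\to0}|\tau|^{-1}d_k(g,g\exp\tau X).
$$
On each integral curve of $X$, the limit exists almost everywhere and its
integral bounds $d_k$; see \cite{kirchheim}. Hence $\sum_kw_k^X\le L$ almost
everywhere, and the tails $S_n^X=\sum_{k>n}w_k^X$ tend to $0$ almost
everywhere.

Let $g_0$ be a Lebesgue point of all the $S_n^X$ at which they tend to $0$.
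The pseudometric $t_n=\sum_{k>n}d_k$ satisfies
$$
t_n(g,g\exp hX)\le\int_0^hS_n^X(g\exp\tau X)\,d\tau\qquad(h>0).
$$
Rescale, average over $g$ in a small ball, and use continuity. We obtain
$t_n^\om(g,g\exp hX)\le hS_n^X(g_0)$ for all $g$. Any two points are joined
by finitely many such segments, so $t_n^\om\to0$ pointwise.
\end{proof}

\section{The space $V_M$}
\label{secspace}

From here through Section \ref{secframes}, $M$ is a fixed Carnot group with
Lie algebra $\m$, and $\cD=C_c^\infty(M)$.

\begin{definition}
A \emph{bump} with center $y\in M$ and radius $s>0$ is a function
$\phi\in\cD$, supported in the closed ball $B_s(y)$, such that $|D\phi|\le1$
and $D\phi:M\to\m_1^*$ is $s^{-1}$-Lipschitz.
\end{definition}

Put $T_{y,s}(y')=\delta_{1/s}(y^{-1}y')$. Since
$D(s\,\psi\circ T_{y,s})=(D\psi)\circ T_{y,s}$, the operation
$\psi\mapsto s\,\psi\circ T_{y,s}$ and its inverse take bumps to bumps.

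Every element of $\cD$ is a multiple of a bump. Let $\|\phi\|_\at$ be the
infimum of $\sum|c_i|$ over all ways of writing $\phi$ as a finite sum
$\sum c_i\phi_i$, with each $\phi_i$ a bump. This norm dominates
$\|D\phi\|_\infty$. On functions supported in a given ball, it is dominated
by a multiple of the $C^2$ norm, so it is separable.

For a linear functional $v$ on $\cD$ and $k=0,1,2,\dots$, define
$$
\|v\|_k=\sup\{v(\phi)\mid \|D\phi\|_\infty\le1,\ \|\phi\|_\at\le4^k\},
\qquad
\|v\|=\sum_{k\ge0}2^{-k}\|v\|_k .
$$
Then $\|v\|_0$ is the supremum of $v$ over all bumps, and
\begin{equation}
\label{compare}
\|v\|_k\le4^k\|v\|_0 .
\end{equation}
The functionals with $\|v\|<\infty$ form a Banach space. For $y\in M$, let
$\iota(y)$ be the functional $\phi\mapsto\phi(y)-\phi(e)$.

\begin{definition}
$V_M$ is the closed linear span of $\iota(M)$.
\end{definition}

\begin{lemma}
\label{embed}
The map $\iota:M\to V_M$ is bi-Lipschitz. Hence $V_M$ is separable.
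\end{lemma}

\begin{proof}
Let $s=d^M(y,y')>0$. Clearly $\|\iota(y)-\iota(y')\|_k\le s$ for every $k$.
Fix a bump $\psi$ supported in $B_{1/2}(e)$, with $\psi(e)>0$. Testing
against $s\,\psi\circ T_{y,s}$ gives $\|\iota(y)-\iota(y')\|_0\ge\psi(e)s$.
\end{proof}

\section{The derivative and its atoms}
\label{secatoms}

In this section we describe the blow ups, in the norm $\|\cdot\|_0$, of a
Lipschitz map from a Carnot group $G$ to $V_M$. We give $\Hom(\g_1,\m_1)$
the operator norm. For $\xi\in\m_1^*$ and $A\in\Hom(\g_1,\m_1)$, we write
$\xi A\in\g_1^*$ for the composition.

\subsection{Tame families.}

\begin{definition}
A linear map $\Lambda:\cD\to\g_1^*$ is a \emph{near measure} if for every
$\eps>0$, there is a finite $\Hom(\g_1,\m_1)$-valued Borel measure $\mu$ on
$M$ such that
\begin{equation}
\label{near}
\Bigl|\Lambda(\phi)-\int_MD\phi\,d\mu\Bigr|\le\eps
\qquad\text{for all bumps }\phi.
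\end{equation}
A \emph{tame family} consists of near measures $\Lambda_g$, $g\in G$, which
are uniformly bounded on bumps, such that $g\mapsto\Lambda_g(\phi)$ is Borel
and exact for each $\phi\in\cD$. We denote the potential by $F_\phi$, and put
$$
d_\Lambda(g,g')=\sup\{|F_\phi(g)-F_\phi(g')|\mid\phi\text{ a bump}\}.
$$
\end{definition}

The next lemma is the reason for including the terms with $k>0$ in the
norm of $V_M$.

\begin{lemma}
\label{tame}
If $f:G\to V_M$ is $L$-Lipschitz, there is a tame family such that
$d_\Lambda(g,g')=\|f(g)-f(g')\|_0$.
\end{lemma}

\begin{proof}
Put $F_\phi(g)=(f(g)-f(e))(\phi)$. For every $k$, we have almost everywhere
\begin{equation}
\label{kbound}
|DF_\phi(g)|\le2^kL\,\max\bigl(\|D\phi\|_\infty,\,4^{-k}\|\phi\|_\at\bigr).
\end{equation}
Choose Borel representatives of $DF_\phi$ for $\phi$ in a countable,
$\|\cdot\|_\at$-dense, rational subspace of $\cD$. For $g$ outside a Borel
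null set, $\phi\mapsto DF_\phi(g)$ is rationally linear and satisfies
\eqref{kbound} for all $k$. It extends by continuity to a linear map
$\Lambda_g$ on $\cD$ with the same bounds. On the null set, put
$\Lambda_g=0$. Then $\Lambda_g(\phi)=DF_\phi(g)$ almost everywhere, for each
$\phi\in\cD$.

Fix $g$ and $k$. Embed $\cD$ by $\phi\mapsto(D\phi,\phi)$ in the
$\ell^\infty$-sum of $C_0(M,\m_1^*)$ and $(\cD,4^{-k}\|\cdot\|_\at)$. By the
Hahn--Banach and Riesz theorems, each component of $\Lambda_g$ is the sum of
a finite measure acting on $D\phi$, and a functional bounded by
$2^{-k}L\|\phi\|_\at$. Since $k$ is arbitrary, $\Lambda_g$ is a near measure.
\end{proof}

\subsection{Atoms of a near measure.}

Choose $\theta_\xi\in\cD$, depending linearly on $\xi\in\m_1^*$, with
$D\theta_\xi(e)=\xi$. Put $\theta_{\xi,y,s}=s\,\theta_\xi\circ T_{y,s}$.
Then $\|\theta_{\xi,y,s}\|_\at\le C|\xi|$, and as $s\to0$,
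\begin{equation}
\label{theta}
D\theta_{\xi,y,s}\longrightarrow\xi\,\mathbf 1_{\{y\}}
\qquad\text{pointwise and boundedly}.
\end{equation}
For a near measure $\Lambda$, define the \emph{atom}
$A(y)\in\Hom(\g_1,\m_1)$ by
$$
\xi A(y)=\lim_{s\to0}\Lambda(\theta_{\xi,y,s}).
$$
By \eqref{near} and \eqref{theta}, the limit exists, and
$|A(y)-\mu(\{y\})|\le C\eps$.

\begin{lemma}
\label{atoms}
Let $\Lambda$ be a near measure and $c>0$. Then the set
$Y_c=\{y\mid |A(y)|>c\}$ is finite. Moreover:

\noindent{\rm 1)} For each $y$, the supremum of
$|\Lambda(\phi)-D\phi(y)A(y)|$, over bumps supported in $B_s(y)$, tends to
$0$ as $s\to0$.

\noindent{\rm 2)} The supremum of $|\Lambda(\phi)|$, over bumps of radius at
most $s$ whose support misses $Y_c$, has limit at most $c$ as $s\to0$.

\noindent{\rm 3)} For $s>0$, the space of near measures is separable for the
seminorm
$p_s(\Lambda)=\sup\{|\Lambda(\phi)|\mid\phi\text{ a bump of radius}\ge s\}$.
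\end{lemma}

\begin{proof}
By \eqref{near}, it suffices to use the following facts about a finite
measure $\mu$. It has finitely many atoms above any given size. We have
$|\mu|(B_s(y)\setminus\{y\})\to0$. The quantity
$\sup_y|\mu|(B_s(y)\setminus Y_c)$ tends to the size of the largest atom
outside $Y_c$. Finally, $\mu$ can be approximated, uniformly on functions
which are bounded by $1$ and $s^{-1}$-Lipschitz, by members of a fixed
countable set of finitely supported measures.
\end{proof}

\subsection{Blowing up a tame family.}

Let $\Lambda$ be a tame family and let $g_0,r_j,\om$ be as in
\eqref{blowup}. All limits in $j$ will be taken along $\om$. Given a
sequence $\Phi=(\phi_j)$ of bumps, with centers $y_j$ and radii $s_j$, put
$$
F_\Phi(g)=\lim_\om\,r_j^{-1}
\bigl(F_{\phi_j}(g_0\delta_{r_j}g)-F_{\phi_j}(g_0)\bigr).
$$
Then $DF_\Phi$ is the weak$^*$ limit of the functions
$g\mapsto\Lambda_{g_0\delta_{r_j}g}(\phi_j)$, and
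\begin{equation}
\label{supPhi}
d_\Lambda^\om(g,g')=\sup_\Phi|F_\Phi(g)-F_\Phi(g')| .
\end{equation}

\begin{proposition}
\label{trichotomy}
Let $c>0$. For almost every $g_0$, there are finitely many points
$b_a\in M$, linear maps $A_a\in\Hom(\g_1,\m_1)$ and Borel maps $u_a:G\to M$,
such that the following hold for all $r_j$, $\om$ and $\Phi$.

\noindent{\rm 1)} If $\lim s_j>0$, then $F_\Phi$ is a homomorphism.

\noindent{\rm 2)} If $s_j\to0$ and $y_j$ tends to none of the $b_a$, then
$F_\Phi$ is $c$-Lipschitz.

\noindent{\rm 3)} If $s_j\to0$ and $y_j\to b_a$, then in the weak$^*$ sense,
\begin{equation}
\label{oneatom}
DF_\Phi(g)=\lim_\om\,D\phi_j\bigl(u_a(g_0\delta_{r_j}g)\bigr)A_a .
\end{equation}

\noindent If almost every $\Lambda_g$ has no nonzero atoms, then there are no
points $b_a$.
\end{proposition}

\begin{proof}
Let $A_g(y)$ and $Y_c(g)$ refer to $\Lambda_g$. The function
$(g,y)\mapsto A_g(y)$ is Borel, being a limit of functions which are Borel
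in $g$ and continuous in $y$. By the Lusin--Novikov theorem
\cite[18.10]{kechris}, the finite sets $Y_c(g)$ can be enumerated by Borel
maps $u_a(g)$. The suprema in Lemma \ref{atoms} are suprema of Borel
functions over a standard Borel space of bumps. Hence they are Lebesgue
measurable in $g$.

By the theorems of Lusin and Egorov, almost all of $G$ is therefore covered
by countably many compact sets $S$ with the following properties. On $S$, the
cardinality of $Y_c(g)$ is constant, and $u_a(g)$ and $A_g(u_a(g))$ are
continuous. The convergence in Lemma \ref{atoms} 1), at $y=u_a(g)$, and in
Lemma \ref{atoms} 2), is uniform on $S$. The map $g\mapsto\Lambda_g$ is
continuous on $S$ for every $p_s$.

Let $g_0\in S$ be a density point of such a set. Put $b_a=u_a(g_0)$ and
$A_a=A_{g_0}(b_a)$, and extend $u_a$ by a constant off $S$. Since
$\Lambda_g(\phi_j)$ is bounded, only points $g\in S$ close to $g_0$
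contribute to $DF_\Phi$. Consider such points.

In case 1), $\Lambda_g(\phi_j)-\Lambda_{g_0}(\phi_j)\to0$, so $DF_\Phi$ is
constant. In case 2), the support of $\phi_j$ misses $Y_c(g)$, so
$|DF_\Phi|\le c$. In case 3), $\phi_j$ is supported in a ball about
$u_a(g)$ whose radius tends to $0$, and Lemma \ref{atoms} 1) gives
\eqref{oneatom}.
\end{proof}

\begin{corollary}
\label{diffuse}
If almost every $\Lambda_g$ has no nonzero atoms, then $d_\Lambda$ collapses
$[G,G]$ almost everywhere.
\end{corollary}

\begin{proof}
Use \eqref{supPhi} and Proposition \ref{trichotomy}, with $c=1/n$ for
all $n$.
\end{proof}

\section{Rigidity of kinetic families}
\label{seckinetic}

We now study the limits which arise from \eqref{oneatom}. Throughout this
section, $A\in\Hom(\g_1,\m_1)$ is fixed and $\rank A\ge2$.

\begin{definition}
A \emph{kinetic family} is a Borel family of positive measures $\nu_g$ on
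$M$, $g\in G$, of uniformly bounded mass, such that
$g\mapsto\int(D\psi)A\,d\nu_g$ is exact for every $\psi\in\cD$.
\end{definition}

These integrals define a tame family. We denote its potentials by $F_\psi$
and its pseudometric by $d_\nu$. We also write $\nu$ for the Radon measure
$d\nu_g(y)\,dg$ on $G\times M$.

By dominated convergence, $\int hA\,d\nu_g$ is exact whenever $h$ is a
bounded pointwise limit of differentials $D\psi_n$, $\psi_n\in\cD$. In
particular, by cutting off on large balls, we may take $h=D\psi$ for any
smooth $\psi$ with $D\psi$ bounded.

\subsection{The moving mass.}

Let $\kappa$ be the average of $\nu_g$ over the unit ball of $G$. The
\emph{moving mass}, $m(\nu)$, is the mass of the nonatomic part of $\kappa$.

\begin{lemma}
\label{moving}
For all $g\in G$ and $z\in[G,G]$,
$$
d_\nu(g,gz)\le|A|\,m(\nu)\,|z| .
$$
\end{lemma}

\begin{proof}
By \eqref{theta}, $\nu_g(\{y\})\,\xi A$ is exact for all $y$ and $\xi$.
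Taking $\psi(y)=\xi(\bar y)$, we see that $\nu_g(M)\,\xi A$ is exact as well.
Since $\rank A\ge2$, Lemma \ref{ridge} shows that $\nu_g(\{y\})$ and
$\nu_g(M)$ are almost everywhere constant in $g$. So if $\sigma$ is the
atomic part of $\kappa$, then almost every $\nu_g-\sigma$ is a positive
measure of mass $m(\nu)$. For a bump $\psi$, it follows that $F_\psi$ is the
sum of a homomorphism and an $|A|m(\nu)$-Lipschitz function.
\end{proof}

\subsection{Atoms of the horizontal projection.}

Let $\bar\nu_g$ be the pushforward of $\nu_g$ under
$y\mapsto\bar y\in\m_1$.

\begin{lemma}
\label{affine}
There is a countable set $P\subset\m_1\times\R$ such that for almost every
$g$, each atom of $\bar\nu_g$ is located at $q+tA\bar g$, for some
$(q,t)\in P$.
\end{lemma}

\begin{proof}
Let $E\subset\m_1$ be the image of $A$. Take $\eta\in\m_1^*$ with
$\eta A\ne0$, and let $\psi(y)=e^{i\eta(\bar y)}$. Then
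$(\int e^{i\eta}\,d\bar\nu_g)\,\eta A$ has exact real and imaginary parts.
By Lemma \ref{ridge}, the Fourier transform $\int e^{i\eta}d\bar\nu_g$ is a
function of $\eta(A\bar g)$. Using a countable dense set of such $\eta$, we
may write $\bar\nu_g=\lambda_{A\bar g}$ almost everywhere, where
$\lambda_x$, $x\in E$, is a Borel family of measures.

Fix $0\ne v\in E$. Since $\dim E\ge2$, the covectors with $\eta A\neq0$ are
dense in the annihilator of $v$. Thus for almost every $x$, the measures
$\lambda_x$ and $\lambda_{x+v}$ have the same projection to $\m_1/\R v$.
By Fubini's theorem, there are affinely independent points
$x_0,x_1,x_2\in E$ such that for almost every $x$, and $i=0,1,2$, the
measures $\lambda_x$ and $\lambda_{x_i}$ give equal mass to every line
parallel to $x-x_i$.

The nonatomic part of $\lambda_{x_i}$ gives positive mass to only countably
many lines. For almost every $x$, none of these is parallel to $x-x_i$.
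Therefore, for almost every $x$, each atom $p$ of $\lambda_x$ satisfies
\begin{equation}
\label{three}
p=q_i+t_i(x-x_i),\qquad i=0,1,2,
\end{equation}
where $q_i$ is an atom of $\lambda_{x_i}$ and $t_i\in\R$.

There are countably many triples $(q_0,q_1,q_2)$. It suffices to consider
one for which \eqref{three} is solvable for $x$ in a set $E'$ of positive
measure. For each cyclic permutation $(i,j,k)$ of $(0,1,2)$, choose
$\xi_k\in\m_1^*$ with $\xi_k(x_i)=\xi_k(x_j)\ne\xi_k(x_k)$. Put
$l_k(x)=\xi_k(x-x_i)$ and $c_k=\xi_k(q_j-q_i)$. From \eqref{three},
$$
c_k=(t_i-t_j)\,l_k(x).
$$
The three differences $t_i-t_j$ sum to zero. So the polynomial
$$
c_0l_1l_2+c_1l_2l_0+c_2l_0l_1
$$
vanishes on $E'$, and hence on $E$. At the midpoint of $x_i$ and $x_j$ we
have $l_k=0$ and $l_il_j\ne0$. Thus each $c_k$ is zero.

Consequently $t_0=t_1=t_2=:t$ for almost every $x\in E'$. Now
\eqref{three} gives $q_1-q_0=t(x_1-x_0)$, so $t$ depends only on the triple.
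Finally, $p=(q_0-tx_0)+tx$.
\end{proof}

\subsection{Concentrated mass moves by morphisms.}

For $(q,t)\in\m_1\times\R$, put
$$
w(g,y)=\bar y-q-tA\bar g ,
$$
and let $\nu^{q,t}$ be the restriction of $\nu$ to $\{w=0\}$. Lemma
\ref{affine} concerns only the first layer of $M$. The next proposition
controls all of the higher layers at once.

\begin{proposition}
\label{rigid}
If $\nu^{q,t}\ne0$, then there is a morphism $\rho:G\to M$ whose
differential equals $tA$ on $\g_1$. Moreover, there is a finite measure
$\sigma$ on $M$ such that for almost every $g$, the measure $\nu_g^{q,t}$ is
the right translate of $\sigma$ by $\rho(g)$.
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(\m_1)$.

Suppose first that $t=0$. For $\psi\in\cD$, the horizontal differentials of
the functions $\eps\,\chi((\bar y-q)/\eps)\,\psi(y)$ converge pointwise and
boundedly, as $\eps\to0$, to $\psi\,\mathbf 1_{\{\bar y=q\}}\,d\chi(0)$. The
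covector $d\chi(0)$ is arbitrary. By Lemma \ref{ridge},
$\int\psi\,d\nu_g^{q,0}$ is almost everywhere constant. So the assertion
holds with $\rho$ trivial.

Now let $t\ne0$. For $\Psi\in C_c^\infty(G\times M)$, define
$$
\cF(\Psi)=\int_GF_{\Psi(g,\cdot)}(g)\,dg .
$$
We let elements of $\g$ act on the first variable, and elements of $\m$ on
the second. For $X\in\g_1$,
$$
\cF(X\Psi)=-\int(AX)\Psi\,d\nu .
$$
Indeed, if $\Psi$ is a product of functions of $g$ and $y$, this is the
definition of $F_\psi$, and both sides are distributions in $\Psi$. Let
$X_1,X_2\in\g_1$, and put $Y_i=AX_i$ and $Z=[X_1,X_2]$. Applying the identity
twice, we get
\begin{equation}
\label{curl}
\cF(Z\Psi)=-\int(Y_1X_2\Psi-Y_2X_1\Psi)\,d\nu .
\end{equation}
We will use \eqref{curl} with
$$
\Psi=\eps\,\alpha\,\chi(w/\eps),\qquad \alpha\in C_c^\infty(G\times M).
$$

Note that $X_iw=-tY_i$, $Y_iw=Y_i$ and $Zw=0$. Write $\chi_i$ for the
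derivative of $\chi$ in the direction $Y_i$. On the right-hand side of
\eqref{curl}, the terms of order $\eps^{-1}$ cancel, leaving
\begin{multline*}
Y_1X_2\Psi-Y_2X_1\Psi
=(X_2\alpha+tY_2\alpha)\,\chi_1(w/\eps)\\
-(X_1\alpha+tY_1\alpha)\,\chi_2(w/\eps)+O(\eps).
\end{multline*}
As $\eps\to0$, we have $\chi_i(w/\eps)\to\chi_i(0)\mathbf 1_{\{w=0\}}$,
pointwise and boundedly.

We claim that the left-hand side of \eqref{curl} tends to $0$. For fixed
$g$, put
$$
\psi_{g,\eps}=Z\Psi(g,\cdot)
=\eps\,Z\alpha(g,\cdot)\,\chi(w(g,\cdot)/\eps).
$$
The differentials $D\psi_{g,\eps}$ are uniformly bounded, and they tend to
$0$ off the set $\{\bar y=q+tA\bar g\}$. The finite measure
$\int e^{-|h|}\bar\nu_h\,dh$ has countably many atoms. Since $tA\ne0$, for
almost every $g$ the point $q+tA\bar g$ is not one of them. For such $g$,
the set $\{\bar y=q+tA\bar g\}$ is $\nu_h$-null for almost every $h$. Hence
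$DF_{\psi_{g,\eps}}\to0$ boundedly almost everywhere, and
$F_{\psi_{g,\eps}}(g)\to0$. The claim follows by dominated convergence.

Given $X_1$, the assumption $\rank A\ge2$ lets us choose $X_2$ with
$Y_2\notin\R Y_1$. Choose $\chi$ with $\chi_1(0)=0$ and $\chi_2(0)=1$. In the
limit, \eqref{curl} becomes
$$
\int(X_1+tAX_1)\alpha\,d\nu^{q,t}=0
\qquad\text{for all }\alpha\in C_c^\infty(G\times M).
$$
Let $\kk\subset\g\oplus\m$ be the graded subalgebra generated by the vectors
$(X,tAX)$, $X\in\g_1$. We have shown that $\nu^{q,t}$ is invariant under
right translation by $\exp\kk$.

Suppose that $\kk$ contains $(0,W)$, with $W\ne0$. For each bounded Borel set
$B\subset G$, the finite measure $\nu^{q,t}(B\times\cdot\,)$ is then
invariant under right translation by $\exp\R W$. Every compact set has
infinitely many disjoint translates of this kind. So $\nu^{q,t}=0$,
contrary to assumption.

Therefore the projection $\kk\to\g$ is injective. It is also surjective, so
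$\kk$ is the graph of the differential of a morphism $\rho$. The
pushforward of $\nu^{q,t}$ under $(g,y)\mapsto(g,y\rho(g)^{-1})$ is invariant
under right translations in the first variable. Hence it is the product of
Haar measure and a finite measure $\sigma$.
\end{proof}

\begin{corollary}
\label{kincollapse}
For every kinetic family, $d_\nu$ collapses $N=N_{\{M\}}(G)$ almost
everywhere.
\end{corollary}

\begin{proof}
Let $P$ be as in Lemma \ref{affine}. For almost every $g$, the points
$q+tA\bar g$, $(q,t)\in P$, are distinct. Thus
$$
\nu=\nu'+\sum_{(q,t)\in P}\nu^{q,t},
$$
where $\nu'\geq0$ and almost every $\nu'_g$ is nonatomic.

By Proposition \ref{rigid}, each nonzero $\nu^{q,t}$ is itself kinetic. Its
potentials are homomorphisms if $t=0$. If $t\ne0$, they are given up to an
additive constant by
$$
g\longmapsto t^{-1}\int_M\psi(y\rho(g))\,d\sigma(y).
$$
In both cases they are constant on cosets of $N$. By dominated convergence,
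the sum over $P$ is kinetic, with potentials which are constant on cosets of
$N$. So $\nu'$ is kinetic, and $d_\nu(g,gz)=d_{\nu'}(g,gz)$ for $z\in N$.
Now apply Corollary \ref{diffuse} to $\nu'$.
\end{proof}

\section{Counting the scales in $M$}
\label{secframes}

We return to the setting of Proposition \ref{trichotomy}. Fix $g_0,r_j,\om$,
and an index $a$ with $\rank A_a\ge2$. Put $A=A_a$ and
$u^j(g)=u_a(g_0\delta_{r_j}g)$.

A \emph{frame} is a sequence $\beta=(y_j,s_j)$ with $y_j\to b_a$ and
$s_j\to0$. Frames $\beta,\beta'$ are \emph{equivalent} if the limits of
$s_j/s_j'$, $s_j'/s_j$ and $d^M(y_j,y'_j)/s_j$ are all finite.

Write $T_j^\beta=T_{y_j,s_j}$. Let $\nu^\beta$ be the Young measure of the
maps $T_j^\beta\circ u^j$. That is, the $\nu^\beta_g$ are positive measures of
mass at most $1$, and for $h\in C_0(M)$,
$$
h(T_j^\beta u^j(g))\longrightarrow\int h\,d\nu^\beta_g
\qquad\text{weak}^*\text{ in }L^\infty(G).
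$$
Applying \eqref{oneatom} to $\phi_j=s_j\,\psi\circ T_j^\beta$, where $\psi$
is a bump, we see that $\nu^\beta$ is a kinetic family.

\begin{lemma}
\label{dominate}
Let $\Phi$ be a sequence of bumps whose centers and radii form a frame
equivalent to $\beta$. Then
$|F_\Phi(g)-F_\Phi(g')|\le d_{\nu^\beta}(g,g')$ for all $g,g'$.
\end{lemma}

\begin{proof}
The functions $\psi_j=s_j^{-1}\phi_j\circ(T_j^\beta)^{-1}$ are bumps. For
$\om$-almost all $j$, they are supported in a fixed compact set and their
differentials are uniformly Lipschitz. So $D\psi_j$ converges uniformly to
some $h\in C_c(M,\m_1^*)$. By \eqref{oneatom},
$DF_\Phi(g)=\int hA\,d\nu^\beta_g$. Hence $F_\Phi$ is the limit of the
potentials of $\nu^\beta$ associated with the bumps $\psi_j$.
\end{proof}

\begin{lemma}
\label{count}
If $\beta_1,\dots,\beta_n$ are pairwise inequivalent frames, then
$\sum_im(\nu^{\beta_i})\le1$.
\end{lemma}

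\begin{proof}
Let $\kappa_j$ be the pushforward under $u^j$ of normalized Haar measure on
the unit ball. The average, $\kappa^\beta$, of $\nu_g^\beta$ over this ball
is the vague limit of $(T_j^\beta)_*\kappa_j$.

Consider two of the frames, $\beta,\beta'$, labeled so that
$\lim s_j'/s_j<\infty$. Let $K\subset M$ be compact. Since the frames are
inequivalent, the sets $T_j^\beta(T_j^{\beta'})^{-1}K$ either leave every
compact set, or shrink to the point $\lim T_j^\beta(y_j')$. In the second
case, call this point \emph{marked} for $\beta$.

Each $\beta_i$ has finitely many marked points. Given $\eps>0$, we can
therefore choose a bounded open set $U_i\subset M$, whose closure avoids
them, such that $\kappa^{\beta_i}(U_i)\ge m(\nu^{\beta_i})-\eps$. For
$\om$-almost all $j$, the sets $(T_j^{\beta_i})^{-1}U_i$ are pairwise
disjoint. Since $\kappa_j$ is a probability measure,
$\sum_i\kappa^{\beta_i}(U_i)\le1$.
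\end{proof}

\section{Proof of the main theorems}
\label{secmain}

\begin{proposition}
\label{weakcollapse}
Let $\Lambda$ be a tame family. For almost every $g_0$, every blow up of
$d_\Lambda$ at $g_0$ collapses $N=N_{\{M\}}(G)$ almost everywhere.
\end{proposition}

\begin{proof}
Let $g_0$ satisfy Proposition \ref{trichotomy} for every $c=1/n$. Fix a blow
up, and fix one such $c$. For each $a$ with $\rank A_a\ge2$, choose a maximal
collection of pairwise inequivalent frames satisfying
$|A_a|\,m(\nu^\beta)>c$. By Lemma \ref{count}, the set $\mathcal B$ of all
chosen frames is finite. We claim that for $g\in G$ and $z\in N$,
\begin{equation}
\label{final}
d_\Lambda^\om(g,gz)\le c|z|+\sum_{\beta\in\mathcal B}d_{\nu^\beta}(g,gz).
\end{equation}

By \eqref{supPhi}, it suffices to bound $|F_\Phi(g)-F_\Phi(gz)|$ for each
$\Phi$. Recall from \eqref{Ncomm} that $z\in[G,G]$. In case 1) of Proposition
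\ref{trichotomy}, the difference vanishes. In case 2), it is at most $c|z|$.

Consider case 3). If $\rank A_a\le1$, then $DF_\Phi$ takes values in a line,
and the difference vanishes by Lemma \ref{ridge}. Otherwise, let $\beta$ be
the frame formed by the centers and radii of $\Phi$. If
$|A_a|m(\nu^\beta)\le c$, then Lemmas \ref{dominate} and \ref{moving} give
the bound $c|z|$. If not, $\beta$ is equivalent to a member of $\mathcal B$,
and Lemma \ref{dominate} applies to that member. This proves \eqref{final}.

By Corollary \ref{kincollapse}, the sum in \eqref{final} is $o(|z|)$ for
almost every $g$. Since $c=1/n$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
Put $N=N_\cM(G)$. Since $G$ is separable, $f$ has only countably many nonzero
components $f_i:G\to V_{M_i}$. Thus
$$
d_f=\sum_{i,k}d_{i,k},\qquad d_{i,k}(g,g')=2^{-k}\|f_i(g)-f_i(g')\|_k .
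$$
By Lemma \ref{tame}, each $d_{i,0}$ comes from a tame family. Let $g_0$
satisfy Proposition \ref{weakcollapse} for all of these families, and Lemma
\ref{sums} for this sum.

For any blow up at $g_0$ we have $d_f^\om=\sum d_{i,k}^\om$. By
\eqref{compare}, $d_{i,k}^\om\le2^kd_{i,0}^\om$. Since
$N\subset N_{\{M_i\}}(G)$, each $d^\om_{i,k}$ collapses $N$ almost
everywhere. A second application of Lemma \ref{sums} shows that $d_f^\om$
does so too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $V\cong V\oplus V$, then $\Carn(V)$ is closed, because injective morphisms
are bi-Lipschitz.

Conversely, let $\cC$ be the closed class generated by a nonempty set $\cM$,
and put $V=V_\cM$. Then $V\cong V\oplus V$, and $V$ is separable if $\cM$ is
countable. By Lemma \ref{embed}, $\cM\subset\Carn(V)$, so
$\cC\subset\Carn(V)$.

Let $f:G\to V$ be bi-Lipschitz. Every blow up of $d_f$ is bounded below by a
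positive multiple of $d^G$. Since $N_\cM(G)$ is dilation invariant, Theorem
\ref{collapse} shows that it is trivial. Kernels of morphisms are connected
Lie subgroups, so by dimension, finitely many of them already have trivial
intersection. The corresponding morphisms embed $G$ in a finite product of
members of $\cM$. Hence $G\in\cC$.
\end{proof}

\begin{proof}[Proofs of the corollaries]
In Corollary \ref{corcompare}, it is clear that 2) implies 1). For the
converse, take $V=V_{\{M\}}$, which is isomorphic to its finite powers.

Let $G,M$ be as in Corollary \ref{cordetermine}. Since $G$ embeds in
$V_{\{M\}}$, some morphism $G\to M$ is nontrivial on the center of $G$. Every
nonzero ideal of $\g$ contains the one dimensional center, so this morphism
is injective. By symmetry, $\dim G=\dim M$, and it is an isomorphism.

For Corollary \ref{corsteps}, let $\cM$ consist of $\R$ and the free
nilpotent groups $M_s$ of rank two and step $s\in\Sigma$. Put $V=V_\cM$.
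Each $M_s$ embeds in $V$. Conversely, suppose $G\in\Carn(V)$ has step
$n\ge2$. Then for some $s\in\Sigma$, there is a morphism $\rho:G\to M_s$ whose
differential is nonzero on $\g_n$. In particular, $s\ge n$. The image of
$\rho$ is nonabelian, and it is generated by a subspace of the two
dimensional first layer. So $\rho$ is surjective, and $s\le n$. Thus
$n\in\Sigma$.
\end{proof}

\begin{thebibliography}{EGLNN23}

\bibitem[Aha74]{aharoni}
I.~Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a
subset of $c_0^+$}, Israel J. Math. \textbf{19} (1974).

\bibitem[AKL09]{akl}
L.~Ambrosio, B.~Kleiner and E.~Le Donne, \emph{Rectifiability of sets of
finite perimeter in Carnot groups: existence of a tangent hyperplane},
J. Geom. Anal. \textbf{19} (2009).

\bibitem[CK09]{ckrnp}
J.~Cheeger and B.~Kleiner, \emph{Differentiability of Lipschitz maps from
metric measure spaces to Banach spaces with the Radon--Nikodym property},
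Geom. Funct. Anal. \textbf{19} (2009).

\bibitem[CK10]{ck}
J.~Cheeger and B.~Kleiner, \emph{Differentiating maps into $L^1$, and the
geometry of BV functions}, Ann. of Math. \textbf{171} (2010).

\bibitem[DFJP74]{dfjp}
W.~J.~Davis, T.~Figiel, W.~B.~Johnson and A.~Pe\l czy\'nski,
\emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17}
(1974).

\bibitem[EGLNN23]{eglnn}
S.~Eriksson-Bique, C.~Gartland, E.~Le Donne, L.~Naples and
S.~Nicolussi Golo, \emph{Nilpotent groups and bi-Lipschitz embeddings into
$L^1$}, Int. Math. Res. Not. (2023).

\bibitem[G\'er98]{gerard}
P.~G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de
Sobolev}, ESAIM Control Optim. Calc. Var. \textbf{3} (1998).

\bibitem[JOP02]{jop}
P.-E.~Jabin, F.~Otto and B.~Perthame, \emph{Line-energy Ginzburg--Landau
models: zero-energy states}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{1} (2002).

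\bibitem[Jam74]{james}
R.~C.~James, \emph{A separable somewhat reflexive Banach space with
nonseparable dual}, Bull. Amer. Math. Soc. \textbf{80} (1974).

\bibitem[Kec95]{kechris}
A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[Kir94]{kirchheim}
B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and
regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121}
(1994).

\bibitem[LN06]{leenaor}
J.~R.~Lee and A.~Naor, \emph{$L_p$ metrics on the Heisenberg group and the
Goemans--Linial conjecture}, Proc. 47th IEEE FOCS, 2006.

\bibitem[NY18]{ny1}
A.~Naor and R.~Young, \emph{Vertical perimeter versus horizontal perimeter},
Ann. of Math. \textbf{188} (2018).

\bibitem[NY22]{ny2}
A.~Naor and R.~Young, \emph{Foliated corona decompositions}, Acta Math.
\textbf{229} (2022).

\bibitem[Pan89]{pansu}
P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries
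des espaces sym\'etriques de rang un}, Ann. of Math. \textbf{129} (1989).

\bibitem[PX87]{px}
G.~Pisier and Q.~Xu, \emph{Random series in the real interpolation spaces
between the spaces $v_p$}, Lecture Notes in Math. \textbf{1267}, Springer,
1987.

\bibitem[Sem96]{semmes}
S.~Semmes, \emph{On the nonexistence of bilipschitz parameterizations and
geometric problems about $A_\infty$-weights}, Rev. Mat. Iberoamericana
\textbf{12} (1996).

\end{thebibliography}

\end{document}
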